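\documentclass[leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\LL}{\mathbb L}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{The Quillen Model of a Product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D.~Tanr\'e described the generators of the Quillen model of a product of two simply connected spaces. Its differential has been computed when one factor is a co-H-space and when both factors are $2$-cones. We give a formula valid for all simply connected spaces, and we show that every odd prime occurs in the denominators of any natural formula.
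\end{abstract}

\maketitle

The subject of this paper is the Lie model of a Cartesian product. Vector spaces are rational and graded, $|x|$ is the degree of $x$, and a \emph{dgL} is a graded Lie algebra with a differential of degree $-1$. The free Lie algebra $\LL V$ is regarded as a subspace of the tensor algebra $TV$, and $T^+V$ is the span of the nonempty words. Spaces of generators are concentrated in positive degrees. By Quillen's theory \cite{Q}, the rational homotopy type of a simply connected space is determined by a dgL $(\LL V,\partial)$, which is unique up to isomorphism if it is \emph{minimal}, that is, if $\partial$ has no linear part.

Let $(\LL V,\partial)$ and $(\LL W,\partial)$ be models of $X$ and $Y$. Their product is a model of $X\times Y$ (see \cite[Page 332]{FHT}), but it is not free. Let $Z=s(V\otimes W)$ and write $v\times w$ for $s(v\otimes w)$, so that $|v\times w|=|v|+|w|+1$. Consider the morphism
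$$\Psi\colon L=\LL(V\oplus W\oplus Z)\longrightarrow \LL V\times\LL W$$
which is the identity on $V$ and $W$ and vanishes on $Z$. We say that a differential $D$ on $L$ is a \emph{product differential} if it agrees with $\partial$ on $V$ and $W$ and if
$$D(v\times w)=[v,w]+\beta(v\times w),$$
with $\beta(v\times w)$ in the ideal generated by $Z$. In 1983, D.~Tanr\'e \cite[VII.1.(2)]{T} showed that the minimal model of $X\times Y$ is carried by $L$, and its differential may be taken of this form (see \cite[Theorem 2.2]{BCV}). The term $\beta$ is obtained there from a sequence of choices.

The problem of computing $\beta$ has been solved in two cases. G.~Lupton and S.~B.~Smith \cite[Theorem 3.3]{LS} treat the case where one of the two differentials is zero. U.~Buijs, J.~Carrasquel and L.~Vandembroucq \cite{BCV} treat the case where both factors are \emph{$2$-cones}, which for $X$ means that $V=V_0\oplus V_1$, $\partial V_0=0$ and $\partial V_1\subset\LL V_0$. Their formula involves an operation which does not respect the Jacobi identity, so it depends on how $\partial v$ is written. They show that it is insufficient for $3$-cones and leave the general case open. We settle that case here.

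Some notation is needed. The algebra $TV$ acts on $L$ by
$$(v_1\cdots v_a)\cdot \ell=[v_1,[\dots,[v_a,\ell]\dots]].$$
By Lazard's elimination theorem (see \cite[Proposition VI.2.(7)]{T}), the ideal $K$ generated by $W\oplus Z$ is the free Lie algebra on $TV\otimes(W\oplus Z)$, where $u\otimes y$ corresponds to $u\cdot y$. Hence there are derivations $S$ and $N$ of $K$, of degrees $1$ and $0$, defined by
\begin{align*}
S(w)&=0,& S(uv\cdot w)&=(-1)^{|u|}\,u\cdot(v\times w),& S(u\cdot z)&=0,\\
N(w)&=0,& N(uv\cdot w)&=uv\cdot w,& N(u\cdot z)&=u\cdot z,
\end{align*}
for $u\in TV$, $v\in V$, $w\in W$ and $z\in Z$. We shall see that $N$ is invertible on $J=\Ker\Psi$, and we set
$$h=SN^{-1}\colon J\longrightarrow J.$$
If $\theta$ and $\theta'$ are derivations of $L$ of degree $-1$ preserving $J$, we define a third one, $\theta\diamond\theta'$, by
$$(\theta\diamond\theta')(V\oplus W)=0,\qquad (\theta\diamond\theta')(z)=-h\,\theta\,\theta'(z).$$
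Finally, let $D_0$ be the derivation which vanishes on $V\oplus W$ and sends $v\times w$ to $[v,w]$, and let $D_1$ be the derivation which agrees with $\partial$ on $V\oplus W$ and satisfies
$$D_1(v\times w)=-S[\partial v,w]-(-1)^{|v|}S[v,\partial w].$$

\begin{maintheorem}
For $k\geq2$, let $D_k$ be the sum of all the bracketings of the product $D_1\diamond\cdots\diamond D_1$ of $k$ factors. Then
\begin{multline*}
D=\sum_{k\geq0}D_k=D_0+D_1+D_1\diamond D_1\\
+(D_1\diamond D_1)\diamond D_1+D_1\diamond(D_1\diamond D_1)+\cdots
\end{multline*}
is a product differential, the only one for which $S\beta=0$, and $\Psi$ is a quasi-isomorphism. If $(\LL V,\partial)$ and $(\LL W,\partial)$ are the minimal models of $X$ and $Y$, then $(L,D)$ is the minimal model of $X\times Y$.
\end{maintheorem}

The sum is finite on each generator. It involves neither a basis nor a cone decomposition, and it is \emph{natural}: it is compatible with all linear maps $V\to V'$ and $W\to W'$ which induce morphisms of dgL's.

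In Section~\ref{sec:contraction} we show that $h$ is a contraction of $(J,D_0)$. In Section~\ref{sec:terms} we compute the first terms of the series, which cover the two known cases. The proof of the Main Theorem occupies Section~\ref{sec:proof}, where we also obtain a model of the diagonal. Its inductive step is the argument of D.~Sullivan \cite[Appendix A]{TZ}, used for the interval by P.-E.~Parent and D.~Tanr\'e \cite{PT}, who also apply the elimination theorem to the derivations involved. Solving a quadratic equation with a fixed contraction goes back to M.~Kuranishi \cite{K}. What makes the solution explicit here is that elimination provides a natural contraction, built from two derivations. In Section~\ref{sec:denominators} we prove that the denominators brought in by $N^{-1}$ cannot be avoided: \emph{every odd prime occurs in the denominators of any natural product differential, already for $2$-cones.}

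The associative situation is quite different. There the corresponding problem is the tensor product of $A_\infty$-structures, for which S.~Saneblidze and R.~Umble \cite{SU}, and M.~Markl and S.~Shnider \cite{MS}, give natural formulae with integer coefficients. In that language, the Main Theorem is a formula for the tensor product of $C_\infty$-coalgebras.

\section{A contraction of the kernel}\label{sec:contraction}

The \emph{height} of an iterated bracket of elements of $V$, $W$ and $Z$ is the number of its letters which belong to $Z$. This defines a grading on $L$. The derivation $D_0$ lowers the height by one, $D_1$ and $N$ preserve it, and $S$ raises it by one.

\begin{proposition}\label{prop:contraction}
The derivation $N$ restricts to an automorphism of the vector space $J$, and on $J$ we have
$$D_0h+hD_0=\id,\qquad h^2=0,\qquad \Ker h=\Ker S=\im h.$$
\end{proposition}

\begin{proof}
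The derivation $D_0$ has square zero and preserves $K$. On the free generators of $K$ it is given by
$$D_0(u\cdot w)=0,\qquad D_0(u\cdot(v\times w))=(-1)^{|u|}\,uv\cdot w.$$
Thus the derivations $D_0S+SD_0$ and $N$ agree on these generators, and the derivation $S^2$ vanishes on them. It follows that
$$D_0S+SD_0=N,\qquad S^2=0,$$
and therefore that $N$ commutes with $D_0$ and $S$.

On a bracket of free generators of $K$, the derivation $N$ is the multiplication by the number of those generators which do not lie in $W$. So $K=\LL W\oplus K^+$, where $K^+$ is the sum of the eigenspaces of $N$ with positive eigenvalue, and
$$L=\LL V\oplus\LL W\oplus K^+.$$
The morphism $\Psi$ is injective on $\LL V\oplus\LL W$. It kills the generators $uv\cdot w$ and $u\cdot z$, and hence $K^+$. Therefore $J=K^+$, which proves the first assertion and the first two identities. Clearly $\Ker h=\Ker S$ on $J$. If $h\ell=0$, then $\ell=hD_0\ell$, so $\Ker h=\im h$.
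\end{proof}

The next statement is a case of the perturbation lemma \cite{G}. We include its short proof.

\begin{corollary}\label{cor:perturbation}
Let $D=D_0+\delta$ be any product differential. Then
$$H=\sum_{n\geq0}(-h\delta)^nh$$
satisfies $DH+HD=\id$ on $J$. In particular, $\Psi$ is a quasi-isomorphism.
\end{corollary}

\begin{proof}
We have $\Psi D=\partial\Psi$, as one sees on generators, so $D$ preserves $J$. The operator
$$T=Dh+hD=\id+\delta h+h\delta$$
commutes with $D$ and with $h$, because $D^2=h^2=0$. As $\delta$ does not lower the height, $T-\id$ raises it, and is thus nilpotent in each degree. So $T$ is invertible and $D(T^{-1}h)+(T^{-1}h)D=\id$. On $\im h$ we have $T=\id+h\delta$, whence $T^{-1}h=H$. Consequently the surjection $\Psi$ has an acyclic kernel.
\end{proof}

\section{The derivations $D_1$ and $D_2$}\label{sec:terms}

We extend the symbol $\times$ to a bilinear map $T^+V\times\LL W\to J$ by
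$$(uv)\times B=(-1)^{|u|}\,u\cdot S[v,B].$$
For $A\in T^+V$ and $w\in W$, this gives $A\times w=S(A\cdot w)$, and $A\cdot w=[A,w]$ when $A\in\LL V$. Since $S$ vanishes on $\LL W$, the map $B\mapsto v\times B$ is the restriction to $\LL W$ of the derivation $\sigma_v=[S,\ad_v]$ of $K$, which sends $w$ to $v\times w$. Both $[\partial v,w]$ and $[v,\partial w]$ are fixed by $N$. Therefore, for $z=v\times w$,
\begin{equation}\label{eq:D1}
D_1z=-(\partial v)\times w-(-1)^{|v|}\,v\times(\partial w)=-hD_1D_0z.
\end{equation}
If $\partial V=0$, then $D_0+D_1$ is the differential of Lupton and Smith.

\begin{proposition}\label{prop:D2}
For all $v\in V$ and $w\in W$, we have
$$D_2(v\times w)=(-1)^{|v|}\,h\big((\partial v)\times(\partial w)\big).$$
\end{proposition}

\begin{proof}
Write $D_1=D'+D''$, where $D'$ is obtained by replacing the differential of $\LL W$ by zero, and $D''$ by replacing that of $\LL V$ by zero.

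The derivation $D'$ vanishes on $W$ and preserves the subspaces $T^+V\cdot W$ and $TV\cdot Z$. Hence it commutes with $N$, and $D'S+SD'$ vanishes on $W$ and on $TV\cdot Z$. On the remaining generators of $K$ we find
\begin{align*}
D'S(uv\cdot w)&=(-1)^{|u|}(\partial u)\cdot(v\times w)-u\cdot((\partial v)\times w),\\
SD'(uv\cdot w)&=-(-1)^{|u|}(\partial u)\cdot(v\times w)+u\cdot((\partial v)\times w).
\end{align*}
So $D'$ anticommutes with $h$, and $hD'h=0$. By \eqref{eq:D1}, $D_1z$ lies in $\im h$, and we get
$$D_2z=-hD_1D_1z=-hD''D_1z.$$

The derivation $[D'',\sigma_v]=D''\sigma_v+(-1)^{|v|}\sigma_vD''$ vanishes on $W$, hence on $\LL W$. Moreover $D''(u\cdot\ell)=(-1)^{|u|}u\cdot D''\ell$. These two facts give
$$D''(A\times B)=-(-1)^{|A|}\,A\times(\partial B)$$
for $A\in T^+V$ and $B\in\LL W$. Applying this to \eqref{eq:D1} and using $\partial^2w=0$, we obtain $D''D_1z=-(-1)^{|v|}(\partial v)\times(\partial w)$, as required.
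\end{proof}

The right-hand side can be written out completely. We do so for letters of even degree; other degrees only add Koszul signs. Let $A=v_1\cdots v_a$ be a word, and let $B=B(w_1,\dots,w_b)$ be an iterated bracket whose letters are numbered from left to right. For a map $f\colon\{1,\dots,a\}\to\{1,\dots,b\}$, let $u_j$ be the subword of $A$ formed by the $v_i$ with $f(i)=j$, and put $m_j=u_j\cdot w_j$. Denote by $B_f^{\,i}$ the bracket $B(m_1,\dots,m_b)$ with $m_i$ replaced by $Sm_i$, and by $B_f^{\,i,j}$ the bracket in which both $m_i$ and $m_j$ are so replaced.

\begin{corollary}\label{cor:explicit}
With this notation,
\begin{align*}
A\times B&=\sum_fB_f^{\,f(a)},\\
h(A\times B)&=\sum_f\frac1{\#\im f}\sum_{\substack{j\in\im f\\ j\neq f(a)}}\sgn(f(a)-j)\,B_f^{\,f(a),j}.
\end{align*}
\end{corollary}

\begin{proof}
The first formula is the Leibniz rule for $\sigma_{v_a}$, followed by the Leibniz rules for $\ad_{v_{a-1}},\dots,\ad_{v_1}$. The element $m_j$ lies in $W$ exactly when $j\notin\im f$. So $N$ multiplies $B_f^{\,f(a)}$ by $\#\im f$, and $S$ acts only on the places $j\in\im f$ different from $f(a)$. A minus sign appears when $S$ moves past $Sm_{f(a)}$, the only entry of odd degree.
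\end{proof}

\begin{remark}\label{rem:cones}
Suppose that both factors are $2$-cones. Call \emph{stage} of a bracket the number of elements of $V_1$ and $W_1$ occurring in it, including those inside the letters from $Z$. The stage is preserved by $h$ and lowered by one by $D_1$, so $D_k$ lowers it by $k$. Hence $D=D_0+D_1+D_2$ in this case. In contrast with the formula of \cite{BCV}, this one depends only on the Lie elements $\partial v$ and $\partial w$.
\end{remark}

\section{Proof of the Main Theorem}\label{sec:proof}

Splitting a bracketing at its outermost product, we get $D_k=\sum_{0<i<k}D_i\diamond D_{k-i}$ for $k\geq2$. By induction, $D_k$ raises the height by $k-1$. For $z\in Z$, the element $D_kz$ has height $k$ and degree $|z|-1$, so it is zero as soon as $3k\geq|z|$. Thus $D$ is a well-defined derivation of degree $-1$. It agrees with $\partial$ on $V$ and $W$, and $\beta(z)=\sum_{k\geq1}D_kz$ lies in the ideal generated by $Z$.

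For $k\geq1$ and $z\in Z$, put
$$Q_k(z)=\sum_{i=1}^{k}D_iD_{k-i}z\in J.$$
We claim that
\begin{equation}\label{eq:recursion}
D_kz=-hQ_k(z).
\end{equation}
For $k=1$ this is \eqref{eq:D1}. For $k\geq2$ the term $D_kD_0z$ is zero, since $D_k$ vanishes on $V\oplus W$, and \eqref{eq:recursion} follows from the definition of $\diamond$. In particular, $S\beta=0$.

\begin{proposition}
We have $D^2=0$.
\end{proposition}

\begin{proof}
The derivation $D^2$ is the sum of its homogeneous components for the height,
$$R_k=\sum_{i+j=k}D_iD_j,\qquad k\geq0.$$
Each $R_k$ is a derivation vanishing on $V\oplus W$, and $R_0=0$. Suppose that $k\geq1$ and that $R_j=0$ for $j<k$. Since $D$ commutes with $D^2$, a comparison of heights gives $D_0R_k=R_kD_0$. Hence, for $z=v\times w$,
$$D_0R_kz=R_k[v,w]=0.$$
But $R_kz=D_0D_kz+Q_k(z)$, so $D_0Q_k(z)=0$. From \eqref{eq:recursion} and Proposition~\ref{prop:contraction} we conclude that
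$$R_kz=Q_k(z)-D_0hQ_k(z)=hD_0Q_k(z)=0.$$
Thus $R_k$ vanishes on all generators.
\end{proof}

So $D$ is a product differential, and $\Psi$ is a quasi-isomorphism by Corollary~\ref{cor:perturbation}.

Now let $\widetilde D$ be any product differential. Write $\widetilde D=\sum_{k\geq0}\widetilde D_k$, where $\widetilde D_k$ raises the height by $k-1$. Then $\widetilde D_0=D_0$, and $\widetilde D_k$ agrees with $D_k$ on $V\oplus W$. The component of height $k-1$ of the equation $\widetilde D^2z=0$ reads
$$D_0\widetilde D_kz=-\widetilde D_kD_0z-\sum_{0<i<k}\widetilde D_i\widetilde D_{k-i}z.$$
As $D_0z\in\LL(V\oplus W)$, we deduce that
\begin{equation}\label{eq:compare}
D_0(\widetilde D_kz-D_kz)=0\quad\text{whenever $\widetilde D_i=D_i$ for all $i<k$.}
\end{equation}
If $\widetilde D$ satisfies the condition $S\beta=0$, then $\widetilde D_kz-D_kz$ is also killed by $h$. It is therefore zero by Proposition~\ref{prop:contraction}, and uniqueness follows by induction on $k$.

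Finally, suppose that the two models are minimal. Then $D_0z$ and $D_1z$ are decomposable, and so is $D_kz$ for $k\geq2$, since it has height $k$. Hence $(L,D)$ is minimal. Being quasi-isomorphic to $\LL V\times\LL W$, it is the minimal model of $X\times Y$. \qed

\medskip

The same operators give models of maps into a product.

\begin{corollary}\label{cor:maps}
Let $f\colon(\LL U,\partial)\to(\LL V,\partial)$ and $g\colon(\LL U,\partial)\to(\LL W,\partial)$ be morphisms of dgL's, and put $\delta=D-D_0$. The formula
$$\varphi(t)=f(t)+g(t)+\sum_{n\geq0}(-h\delta)^nh\big(\varphi(\partial t)-f(\partial t)-g(\partial t)\big),\qquad t\in U,$$
defines, by induction on $|t|$, a morphism of dgL's $\varphi\colon(\LL U,\partial)\to(L,D)$ such that $\Psi\varphi=(f,g)$. When $f$ and $g$ are identity maps, $\varphi$ is a model of the diagonal $X\to X\times X$.
\end{corollary}

\begin{proof}
Assume the statement for the subalgebra generated in degrees less than $|t|$, which contains $\partial t$. Then $c=\varphi(\partial t)-f(\partial t)-g(\partial t)$ is a cycle in $J$. By Corollary~\ref{cor:perturbation}, $DHc=c$, so that $D\varphi(t)=\varphi(\partial t)$. Since $Hc\in J$, we also have $\Psi\varphi(t)=(f(t),g(t))$.
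\end{proof}

As an illustration, take two copies of the model of $\mathbb CP^2$, with generators $a,b$ of degree $1$ and $a',b'$ of degree $3$, where $\partial a'=\frac12[a,a]=aa$ and $\partial b'=\frac12[b,b]$. Put $x=a\times b$. Then
$$(\partial a')\times(\partial b')=-a\cdot[x,b]=-[a\cdot x,b]+[x,a\cdot b],$$
and the image of this element under $h$ is $-\frac12[x,x]$. We recover the quadratic model of $\mathbb CP^2\times\mathbb CP^2$:

\medskip
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c||l|}
\hline
$z$&$Dz$\\
\hline\hline
$x$&$[a,b]$\\ \hline
$a'\times b$&$[a',b]+[a,x]$\\ \hline
$a\times b'$&$[a,b']+[x,b]$\\ \hline
$a'\times b'$&$[a',b']+[a,a\times b']+[a'\times b,b]+\frac12[x,x]$\\ \hline
\end{tabular}
\end{center}
\medskip

\noindent The diagonal sends the two generators to $a+b$ and $a'+b'+x$.

\section{Denominators of natural formulae}\label{sec:denominators}

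For $2$-cones, the denominators in $D(v\times w)$ are bounded by the smaller of the bracket lengths of $\partial v$ and $\partial w$, as Corollary~\ref{cor:explicit} shows. We now prove that an odd prime $p$ is unavoidable as soon as both lengths reach $p$.

Let $R=\Z_{(p)}$ be the ring of rational numbers with denominator prime to $p$. Let $V_0$ have a basis $v_1,\dots,v_p$ of degree $2$, and let $\Lambda\subset\LL V_0$ be the $R$-span of the brackets in which each $v_i$ occurs exactly once. By the Jacobi identity, $\Lambda$ is spanned by the elements $u\cdot v_p$, where $u$ is an ordering of $v_1,\dots,v_{p-1}$. The only word of $u\cdot v_p$ which ends with $v_p$ is $uv_p$. Consequently $\Lambda$ is free of rank $(p-1)!$, and an element of $\Q\Lambda$ belongs to $\Lambda$ if its coefficients in $TV_0$ belong to $R$.

Set $V_1=s(\Q\Lambda)$ and $\partial(sA)=A$. This defines a minimal $2$-cone $(\LL V,\partial)$. Let $(\LL W,\partial)$ be a second copy of it, built from $w_1,\dots,w_p$ and a copy $\Lambda'$ of $\Lambda$. We denote by $L_R\subset L$ the Lie algebra over $R$ generated by the elements $v_i$, $sA$, $w_j$, $sB$, for $A\in\Lambda$ and $B\in\Lambda'$, and by the corresponding elements $v\times w$.

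The cyclic group $G$ of order $p$ acts on $L$ by rotating the indices of the $v_i$ and of the $w_j$ simultaneously. A natural product differential commutes with $G$. It also commutes with the automorphisms which rescale the $v_i$ and the $w_j$, so it preserves the multidegree in these $2p$ letters, $sA$ having the multidegree of $A$.

\begin{theorem}\label{thm:denominators}
Let $p$ be an odd prime. No product differential on this Lie algebra $L$ commutes with $G$, preserves the multidegree and maps $L_R$ into itself. In particular, there is no natural formula for a product differential with coefficients in $\Z_{(p)}$.
\end{theorem}

\begin{proof}
Suppose that $\widetilde D=\sum_k\widetilde D_k$ is such a differential.

We first show that $\widetilde D_1=D_1$. Let $z$ be one of the generators $v\times w$ of $L_R$, and let $e\in\{0,1,2\}$ be its stage, in the sense of Remark~\ref{rem:cones}. By \eqref{eq:compare} and Proposition~\ref{prop:contraction}, we have $\widetilde D_1z-D_1z=D_0\ell$, where $\ell=h(\widetilde D_1z-D_1z)$ has height $2$ and has the degree and the multidegree of $z$. The degree of a bracket is twice its total multidegree plus its stage plus its height. So $\ell$ has stage $e-1$. If $e\leq1$, the multidegree of $z$ contains only one of the $v_i$ or only one of the $w_j$. If $e=2$, each bracket occurring in $\ell$ contains an element of $V_1$ or of $W_1$, which uses up all the $v_i$ or all the $w_j$. In both cases there is no room for two letters from $Z$. Hence $\ell=0$ and $\widetilde D_1=D_1$.

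Using \eqref{eq:compare} again, together with Proposition~\ref{prop:D2} and the fact that $|sA|$ is odd, we obtain
\begin{equation}\label{eq:lift}
D_0\widetilde D_2(sA\times sB)=-D_0h(A\times B),\qquad A\in\Lambda,\ B\in\Lambda'.
\end{equation}

Next we project this equation. Put $y_j=v_j\cdot w_j$ and $x_j=v_j\times w_j$. Choosing bases of $\Lambda$ and $\Lambda'$, we obtain a basis of $TV\otimes(W\oplus Z)$ which contains these $2p$ elements. Let
$$\pi\colon K\longrightarrow\LL(x_1,\dots,x_p,y_1,\dots,y_p)$$
be the retraction which kills all the other basis elements. It commutes with $G$, $D_0$, $S$ and $N$. For $k=1,2$, let $F_k$ be the $R$-span of the brackets of height $k$ in the $x_j$ and $y_j$ in which each index $j$ occurs exactly once. By the Leibniz rule, a bracket of generators of $L_R$ which lies in $K$ is an $R$-linear combination of brackets of basis elements of $TV\otimes(W\oplus Z)$. Therefore
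$$\Phi(A\otimes B)=-\pi\widetilde D_2(sA\times sB)$$
defines a morphism of $R[G]$-modules $\Phi\colon\Lambda\otimes\Lambda'\to F_2$.

Let $e_1,\dots,e_p$ be the standard basis of $R^p$ and let $I\subset R^p$ be the submodule of vectors whose coordinates have sum zero. We identify $R^p\otimes\Lambda'$ with $F_1$ by sending $e_i\otimes B$ to the result of substituting $x_i$ for $w_i$ in $B$, and $y_j$ for $w_j$ when $j\neq i$. The $D_0$-cycles of $F_1$ then form the submodule $I\otimes\Lambda'$. For $A\in\Lambda$, let $\varepsilon_i(A)$ be the sum of the coefficients of the words of $A$ which end with $v_i$, and put $\varepsilon(A)=\sum_i\varepsilon_i(A)e_i$. Since the coefficients of $A$ have sum zero, $\varepsilon(A)\in I$. In the first formula of Corollary~\ref{cor:explicit}, the only term which survives under $\pi$ is the one where each $v_j$ acts on $w_j$. Hence
$$\pi(A\times B)=\varepsilon(A)\otimes B.$$
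This is a $D_0$-cycle in $J$, so it is fixed by $D_0h$. Equation~\eqref{eq:lift} now says that the composite
$$\Lambda\otimes\Lambda'\xrightarrow{\ \Phi\ }F_2\xrightarrow{\ D_0\ }I\otimes\Lambda'$$
is equal to $\varepsilon\otimes\id$.

We claim that $\varepsilon\colon\Lambda\to I$ has a $G$-equivariant section. Let $\lambda_i=\sum_u u\cdot v_i$, where $u$ runs over the orderings of the letters other than $v_i$. In $\lambda_i$, a word with $r$ letters to the right of $v_i$ has coefficient
$$(-1)^r\binom{p-1}{r}\equiv1\pmod p.$$
So $(\lambda_i-\lambda_j)/p\in\Lambda$. We have $\varepsilon_i(\lambda_i)=(p-1)!$ and, by symmetry, $\varepsilon_j(\lambda_i)=-(p-2)!$ for $j\neq i$. Thus $\varepsilon(\lambda_i-\lambda_j)=p\,(p-2)!\,(e_i-e_j)$, and
$$\sum_ic_ie_i\longmapsto\frac1{p\,(p-2)!}\sum_ic_i\lambda_i$$
is the required section $I\to\Lambda$.

It follows that $I\otimes\Lambda'$ is a direct summand of the $R[G]$-module $F_2$. Now $F_2$ is a direct sum of free $R$-modules indexed by the pairs $\{i,j\}$ of indices which carry a letter $x$. As $p$ is odd, $G$ permutes these pairs freely, so $F_2$ is a free $R[G]$-module. The ring $R[G]$ is local, hence $I\otimes\Lambda'$ is free as well, and its rank over $R$ is divisible by $p$. But this rank is $(p-1)\,(p-1)!$, a contradiction.
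\end{proof}

\begin{remark}
The formula of \cite{BCV} is built from a chosen bracket expression of $\partial v$. Theorem~\ref{thm:denominators} shows that a formula with integer coefficients must depend on some choice of this kind. The proof does not apply to $p=2$, and we do not know whether a natural product differential exists over $\Z_{(2)}$.
\end{remark}

\end{document}
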